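\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HR}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}

\title[Quasisymmetric equivalence of Julia sets]{QUASISYMMETRIC EQUIVALENCE OF JULIA SETS IS A UNIVERSAL $K_\sigma$ RELATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

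\begin{abstract}
We determine the complexity of the quasisymmetric classification of Julia sets. In every degree $d\geq 2$, quasisymmetric equivalence and quasiconformal equivalence of Julia sets are universal $K_\sigma$ equivalence relations. This holds already in each neighborhood of each boundary point of the Mandelbrot set. Hence classifying quadratic Julia sets is exactly as hard as classifying all uniformly perfect compact metric spaces, and no Borel assignment of numbers, countable structures or orbits of a Polish group is a complete invariant. The Julia sets used in the proof are semi-hyperbolic dendrites, any two of which are related by a homeomorphism of the sphere.
\end{abstract}

\subjclass[2020]{Primary 37F10; Secondary 30L10, 37F20, 03E15}
\keywords{Julia sets; quasisymmetric equivalence; dendrites; Borel reducibility}

\maketitle

\section{Introduction}

A homeomorphism $h:X\to Y$ between metric spaces is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality
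\begin{equation}\label{eq-qs}
\frac{|h(x)-h(y)|}{|h(x)-h(z)|}\leq \eta\left(\frac{|x-y|}{|x-z|}\right)
\end{equation}
holds for all distinct $x,y,z\in X$. When such a map exists, $X$ and $Y$ are \emph{quasisymmetrically equivalent}. Two compact subsets of the Riemann sphere $\EC$ are \emph{quasiconformally equivalent} if a quasiconformal homeomorphism of $\EC$ carries one onto the other. The second relation implies the first \cite[Theorem 11.14]{Hei}. Classifying spaces of the same topological type up to these relations is a central problem of quasiconformal geometry. For boundaries of hyperbolic groups it amounts to classifying the groups up to quasi-isometry \cite{Pau}.

For Julia sets the problem has been studied one topological type at a time. Postcritically finite Sierpi\'nski carpets are rigid \cite{BLM}, and the Julia sets of postcritically finite McMullen maps have been classified \cite{GYZ}. Julia sets with many cut points tend to be flexible \cite{LM,BF}. For instance, Luo, Mj and Mukherjee \cite{LMM} proved that all fat Basilica Julia sets of polynomials are quasiconformally equivalent, and Ioannidis and Vellis \cite{IV} found infinitely many real quadratic Julia sets which are quasiconformally equivalent to the Vicsek tree. The general question of when two Julia sets are quasiconformally equivalent is raised in \cite{LMM}.

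Homeomorphic hyperbolic Julia sets which are not quasisymmetrically equivalent were first found by Ha\"issinsky and Pilgrim \cite{HP}. Their examples are \emph{Cantor circles}, that is, sets homeomorphic to the product of a Cantor set and a circle. For this topological type Qiu, Yang and Yin gave a full list of models (see also \cite{QY}).

\begin{thm}[{\cite{QYY}}]\label{thm-QYY}
Every Cantor circle Julia set is quasiconformally equivalent to the Julia set of a map in one of four explicit families, indexed by integers $d_1,\dots,d_n\geq 2$ with $\sum_i 1/d_i<1$.
\end{thm}

It is natural to hope for a list of models, or for a complete system of invariants, which covers all Julia sets. In this paper we show that this is impossible in a strong sense, even for quadratic polynomials, and we find exactly how hard the classification problem is.

Classification problems are compared by Borel reducibility \cite{Gao}. Let $E$ and $F$ be equivalence relations on standard Borel spaces. Then $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $\pi$ such that $x\,E\,y$ if and only if $\pi(x)\,F\,\pi(y)$. In this case any complete invariant for $F$ gives one for $E$. A relation on a Polish space is $K_\sigma$ if its graph is a countable union of compact sets. Rosendal \cite{Ros} proved that every $K_\sigma$ equivalence relation is Borel reducible to the relation
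\begin{equation}\label{eq-EK}
a\,E_{K_\sigma}\,b\iff \sup_k|a_k-b_k|<\infty \qquad\text{on}\quad \prod_{k\geq 1}\{0,1,\dots,k\}.
\end{equation}
We call an equivalence relation \emph{universal $K_\sigma$} if it and $E_{K_\sigma}$ are Borel reducible to each other.

Fix $d\geq 2$. Let $J_c$ be the Julia set of $f_c(z)=z^d+c$, and let $\MM_d$ be the set of $c$ for which $J_c$ is connected. Thus $\MM_2$ is the Mandelbrot set.

\begin{thm}\label{thm-main}
Let $U\subset\C$ be an open set which meets $\partial\MM_d$. Then quasisymmetric equivalence and quasiconformal equivalence of the Julia sets $J_c$ are universal $K_\sigma$ relations on $U$. The same holds for the Julia sets of all rational maps of degree $d$, as relations on the space $\Rat_d$ of these maps.
\end{thm}

The assumption on $U$ is sharp. If $U$ is connected and misses $\partial\MM_d$, then all $J_c$ with $c\in U$ are quasiconformally equivalent \cite{MSS,Slo}. So near each parameter the classification is either trivial or as hard as it is in the whole of $\Rat_d$.

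\begin{cor}\label{cor-main}
$(1)$ There is a Borel map $X\mapsto c(X)$, from compact metric spaces to quadratic parameters, such that two uniformly perfect spaces $X$ and $X'$ are quasisymmetrically equivalent if and only if $J_{c(X)}$ and $J_{c(X')}$ are.

$(2)$ None of the relations in Theorem \ref{thm-main} is Borel reducible to the orbit relation of a Borel action of a Polish group. In particular, Julia sets cannot be classified in a Borel way by sequences of real numbers, by countable structures up to isomorphism, or by compact metric spaces up to homeomorphism.
\end{cor}

The complexity comes neither from the topology of the Julia sets nor from recurrence of the critical point. We call $c$ \emph{semi-hyperbolic} if $0\in J_c$ and $0$ is not in the closure of $\{f_c^n(0):n\geq1\}$. Then $J_c$ is a dendrite which bounds a John domain \cite{CJY}. A homeomorphism is \emph{bi-H\"older} if it and its inverse are H\"older continuous. Quasisymmetric maps between continua are bi-H\"older \cite[Corollary 11.5]{Hei}.

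\begin{thm}\label{thm-family}
Let $U\subset\C$ be an open set which meets $\partial\MM_d$. To each sequence $\n=(n_k)_{k\geq1}$ of positive integers one can assign a semi-hyperbolic parameter $c(\n)\in U$, continuously in the product topology, so that the Julia sets $J(\n):=J_{c(\n)}$ have the following properties.

$(1)$ For all $\n$ and $\n'$, some homeomorphism of $\EC$ maps $J(\n)$ onto $J(\n')$.

$(2)$ If $\sup_k|\log(n_k/n_k')|<\infty$, then $J(\n)$ and $J(\n')$ are quasiconformally equivalent.

$(3)$ Suppose that $\sum_{j<k}(n_j+n_j')=o(\min\{n_k,n_k'\})$ as $k\to\infty$. If there is a bi-H\"older homeomorphism from $J(\n)$ onto $J(\n')$, then $\sup_k|\log(n_k/n_k')|<\infty$.
\end{thm}

Here is the idea of the construction. On its $k$-th visit to a certain periodic cut point, the critical orbit stays near the cycle of that point for $n_k$ periods. This creates branch points with long branches whose mutual distance is exponentially small in $n_k$, and a bi-H\"older map can change the exponent only by a bounded factor. Conversely, the Julia set has a quasiconformal symmetry which moves the critical value to a point whose visits are up to twice as long. Composing $f_c$ with this symmetry changes the dynamics and leaves the Julia set unchanged.

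Several ingredients come from earlier work. Symmetries of Julia sets modelled on Thompson's groups are due to Belk and Forrest (see \cite{BF}), and their quasiconformal extension through the B\"ottcher coordinate was used by Lyubich and Merenkov \cite{LM}. Our control of the dilatation follows Shishikura's surgery principle \cite{Shi1}. Heights of branch points, and the role of their separation in quasisymmetric geometry, come from Bonk, Tran and Meyer \cite{BT,BM}. Our results say nothing about classes with only countably many types. In particular they do not decide which of the models in Theorem \ref{thm-QYY} are equivalent to each other.

The plan of the paper is the following. In \S\ref{sec-angles} we collect the facts on semi-hyperbolic dendrites that we need. The parameters $c(\n)$ are constructed in \S\ref{sec-family}. Parts (1) and (2) of Theorem \ref{thm-family} are proved in \S\ref{sec-qc}, and part (3) in \S\ref{sec-branch}. In \S\ref{sec-borel} we bound the complexity from above and deduce Theorem \ref{thm-main} and Corollary \ref{cor-main}.

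\section{Semi-hyperbolic dendrites and their external angles}\label{sec-angles}

A \emph{dendrite} is a locally connected continuum which contains no Jordan curve. Two points $x,y$ of a dendrite $J$ are joined by a unique arc $[x,y]$, and this arc lies in every connected subset of $J$ containing $x$ and $y$. The components of $J\setminus\{x\}$ are the \emph{branches} at $x$. Two arcs which start at $x$ and are otherwise disjoint lie in different branches.

Let $\T=\R/\Z$, let $\HR$ be the lower half-plane, and let $\sigma(z)=dz$ on $\overline\HR/\Z$. For $c\in\MM_d$ let $\Phi_c$ be the conformal map from $\HR/\Z$ onto the set of escaping points of $f_c$ in $\C$ with $\Phi_c(z)\sim e^{2\pi iz}$ at infinity. It satisfies $\Phi_c\circ\sigma=f_c\circ\Phi_c$. The external ray of angle $t$ is the curve $y\mapsto\Phi_c(t-iy)$, $y>0$. We write $\D(x,r)$ for the open disk with center $x$ and radius $r$.

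\begin{thm}\label{thm-known}
Let $c$ be semi-hyperbolic. Then $J_c$ is a dendrite, and there are constants $C,\delta_0>0$ and $0<\rho<1$ such that the following hold.

$(1)$ $\Phi_c$ extends continuously to $\overline\HR/\Z$, and the boundary map $\gamma_c:\T\to J_c$ is H\"older continuous.

$(2)$ $\diam[x,y]\leq C|x-y|$ for all $x,y\in J_c$.

$(3)$ For $x\in J_c$ and $n\geq0$, each component of $f_c^{-n}(\D(x,\delta_0))$ has diameter at most $C\rho^n$.

$(4)$ A homeomorphism of $\EC$ which is $K$-quasiconformal off $J_c$ is $K$-quasiconformal.
\end{thm}

Carleson, Jones and Yoccoz \cite{CJY} proved (3) and showed that $J_c$ is a dendrite whose complement is a John domain. The other statements hold for every simply connected John domain; see \cite[Chapter 5]{Pom} for (1), \cite[Theorem 4.5]{NV} for (2) and \cite{JS} for (4).

The elements of $\gamma_c^{-1}(x)$ are the \emph{angles} of $x$. We write $s\sim_c t$ if $\gamma_c(s)=\gamma_c(t)$. This is a closed equivalence relation. We draw a pair of angles as a closed chord of the unit disk, and use two standard facts.
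\begin{itemize}
\item[(R1)] If $s\sim_c t$, $s'\sim_c t'$ and the chords $st$ and $s't'$ meet, then all four angles are equivalent.
\item[(R2)] The preimages under $\gamma_c$ of the branches at $x$ are the components of $\T\setminus\gamma_c^{-1}(x)$.
\end{itemize}
The first holds because external rays do not cross, and the second follows from the first.

Let $\theta$ be an angle of the critical value $c$. The $d$ components of $\T\setminus\sigma^{-1}(\theta)$ are called \emph{$\theta$-arcs}. The next lemma is a form of the usual description of $\sim_c$ by itineraries (compare \cite{BK}).

\begin{lema}\label{lem-itin}
Let $c$ be semi-hyperbolic and $\gamma_c(\theta)=c$.

$(1)$ If $s\sim_c t$ and $\gamma_c(s)\neq0$, then $s$ and $t$ lie in the same $\theta$-arc. Every connected subset of $J_c\setminus\{0\}$ lies in the image of one $\theta$-arc.

$(2)$ For each $\theta$-arc $I$, the map $f_c:\gamma_c(\overline I)\to J_c$ is a homeomorphism. Hence for $s,t\in I$ we have $s\sim_c t$ if and only if $\sigma s\sim_c\sigma t$.

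$(3)$ There is no arc in $J_c$ on which all iterates of $f_c$ are injective. Hence the iterated preimages of $0$ are dense in every arc of $J_c$.

$(4)$ If $\sigma^ns$ and $\sigma^nt$ lie in the same $\theta$-arc for every $n\geq0$, then $s\sim_c t$.
\end{lema}

\begin{proof}
(1) All points of $\sigma^{-1}(\theta)$ are angles of $0$, so the first claim follows from (R1). Thus the closed sets $\gamma_c(\overline I)$ meet each other only at $0$, which gives the second claim.

(2) The map is onto since $\sigma(\overline I)=\T$. Suppose that $s,t\in\overline I$ and that $\gamma_c(s)\neq\gamma_c(t)$ have the same image. These points are non-zero and differ by a $d$-th root of unity. So $s,t\in I$ and $s\sim_c t+j/d$ for some $0<j<d$. As $t+j/d\notin I$, this contradicts (1).

(3) Suppose that such an arc exists, and take $N$ disjoint subarcs of it. By Theorem \ref{thm-known}(3), their images under a high iterate are $N$ disjoint arcs of diameter at least $\delta_0$. Each contains a subarc whose endpoints are at distance at least $\delta_0$. If $N$ is large, two of these subarcs $[x,y]$ and $[x',y']$ have $x'$ so close to $x$, and $y'$ so close to $y$, that $[x,x']$ and $[y,y']$ are disjoint. The union of the four arcs then contains a Jordan curve, which is impossible. For the second claim, note that by (1) and (2) all iterates are injective on an arc without iterated preimages of $0$.

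(4) By (2) and induction, $f_c^n$ maps $[\gamma_c(s),\gamma_c(t)]$ homeomorphically onto $[\gamma_c(\sigma^ns),\gamma_c(\sigma^nt)]$ for all $n$. By (3) this arc is a point.
\end{proof}

\section{A family of dendrites near a Misiurewicz parameter}\label{sec-family}

In this section we construct the parameters $c(\n)$. Misiurewicz parameters, for which $0$ is strictly preperiodic, are dense in the perfect set $\partial\MM_d$. Fix one of them, $c_0\in U$, with $c_0\neq-2$. Throughout this section $f=f_{c_0}$, $J=J_{c_0}$, $\gamma=\gamma_{c_0}$, and $P$ is the finite set $\{f^n(0):n\geq0\}$. Fix an angle $\theta_0$ of $c_0$. It is strictly preperiodic under $\sigma$.

Let $T$ be the Hubbard tree, the smallest subcontinuum of $J$ containing $P$. Its vertex set $V$ consists of $P$ and the branch points of $T$. One has $f(T)\subset T$ and $f(V)\subset V$, and $f$ is injective on each edge \cite{DH}. Moreover $J\neq T$, because $z^2-2$ is the only map $z^d+c$ whose Julia set is a finite tree.

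The map $\sigma$ has $d$ continuous right inverses on $\T\setminus\{\theta_0\}$. A composition $g$ of $r$ of them is called an \emph{inverse branch} of order $|g|=r$. We write compositions by juxtaposition. If $I$ is a closed arc with $\gamma(I)\cap P=\emptyset$, then every inverse branch $g$ is defined on $I$, it is affine there with slope $d^{-|g|}$, and $\gamma(gI)\cap P=\emptyset$. By Lemma \ref{lem-itin}(2), each $g$ induces an embedding $\hat g:J\to J$ with $\gamma g=\hat g\gamma$.

\begin{lema}\label{lem-horseshoe}
There are disjoint closed arcs $A=[a_0,a_1]$ and $B=[b_1,b_0]$ in $\T$ and inverse branches $g_0,g_1$ such that, with $Y:=A\cup B$ and $u:=g_0g_1$, the following hold.

$(1)$ $\gamma(Y)\cap P=\emptyset$, $a_0\sim_{c_0}b_0$ and $a_1\sim_{c_0}b_1$.

$(2)$ For $i=0,1$, the branch $g_i$ maps $A$ into $A$ and $B$ into $B$, and fixes $a_i$ and $b_i$. Moreover, $g_0Y\cap g_1Y=\emptyset$.

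$(3)$ No endpoint of $uY$ is $\sim_{c_0}$-equivalent to an endpoint of $Y$.
\end{lema}

\begin{proof}
Take a minimal non-empty family of edges of $T$ whose union is forward invariant, and an edge $e$ in it. By minimality, each edge of the family has an iterate which covers $e$. The set $f^{-n}(V)$ cuts $e$ into arcs which $f^n$ maps homeomorphically onto edges of the family. Their number tends to infinity by Lemma \ref{lem-itin}(3). Hence the interior of $e$ contains two disjoint closed arcs, each of which is mapped homeomorphically onto $e$ by some iterate of $f$.

The interior of $e$ misses $P$, so by Lemma \ref{lem-itin}(1) the inverses of these two homeomorphisms are restrictions of $\hat g_0$ and $\hat g_1$ for some inverse branches $g_0,g_1$. Replacing $g_i$ by $g_ig_i$, we may assume that both preserve the orientation of $e$. Let $p_i\in e$ be a fixed point of $\hat g_i$. For a suitable orientation of $e$,
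\begin{equation}\label{eq-order}
p_0<\hat g_0\hat g_1(p_0)<\hat g_0(p_1)<\hat g_1(p_0)<p_1 .
\end{equation}

Let $p,q\in J$ be distinct. By (R1) there is exactly one positively oriented closed arc $A(p,q)\subset\T$ which starts at an angle of $p$, ends at an angle of $q$, and has no angle of $p$ or $q$ in its interior. Put $A=A(p_0,p_1)$ and $B=A(p_1,p_0)$. These arcs are disjoint, since the cut points $p_0$ and $p_1$ have at least two angles each. Their interiors are mapped by $\gamma$ into the component of $J\setminus\{p_0,p_1\}$ between $p_0$ and $p_1$. This component meets $T$ only in the interior of $e$. This proves (1).

Since $\hat g_i$ is injective, $g_iA=A(\hat g_i(p_0),\hat g_i(p_1))$. Consider the path $\gamma|_A$, which runs from $p_0$ to $p_1$. Then $g_0A$ is the part of $A$ up to the first visit of this path to $\hat g_0(p_1)$, and $g_1A$ is the part after its last visit to $\hat g_1(p_0)$. By \eqref{eq-order} these parts are disjoint. The same argument applies to $B$, and (2) follows. Finally, the endpoints of $uY$ are angles of $\hat g_0\hat g_1(p_0)$ and $\hat g_0(p_1)$, so (3) follows from \eqref{eq-order}.
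\end{proof}

The branches $g_0$ and $g_1$ keep the two arcs of $Y$ far apart. The next lemma provides branches which put them next to each other.

\begin{lema}\label{lem-dense}
For every open arc $O\subset\T$ there is an inverse branch $g$ with $gY\subset O$.
\end{lema}

\begin{proof}
Since $J\neq T$, some point of $J\setminus T$ has a branch $\Omega$ disjoint from $T$. The set $\Omega$ is open in $J$. By (R2), $I:=\gamma^{-1}(\Omega)$ is an open arc, and $\gamma(\overline I)\cap P=\emptyset$. For an inverse branch $g$ of high order, $\gamma(gY)$ is the union of the two small continua $\gamma(gA)$ and $\gamma(gB)$, which meet. Moreover $ga_0$ can be any point of $\sigma^{-|g|}(a_0)$. Hence $\gamma(gY)\subset\Omega$ for some $g$, that is, $gY\subset I$. Now compose $g$ with an inverse branch which maps $\overline I$ into $O$.
\end{proof}

Fix an inverse branch $v$ with $vY\subset A$. Write $\theta_j=\sigma^j\theta_0$ and choose $l$ such that $\theta_l$ is periodic. Let $N_0$ and $N$ be the closed $\varepsilon$-neighborhoods of $\theta_0$ and of the finite set $\{\theta_j:j\geq1\}$. Here $\varepsilon$ is so small that $\theta_0\notin N$ and $0\notin\gamma(N_0\cup N)$. Fix an inverse branch $g'$ with $g'Y\subset(\theta_l-\varepsilon,\theta_l+\varepsilon)$, and define
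\begin{equation*}
Z:=N\cup\bigcup_{g\in\{g_0,g_1,v,g'\}}\ \bigcup_{j=0}^{|g|}\sigma^j(gY),\qquad
\Theta:=\{t:\sigma^nt\in Z\cup N_0\text{ for all }n\geq0\}.
\end{equation*}
Both sets are compact. We have $\theta_0\notin Z$, $\theta_0\in\Theta$, $\sigma(\Theta)\subset\Theta$ and $0\notin\gamma(\Theta)$.

\begin{lema}\label{lem-real}
There are an open arc $W$ with $\theta_0\in W\subset N_0\setminus Z$ and a compact set $\Gamma\subset\Theta\times U$ with the following properties.

$(1)$ For each $\theta\in\Theta\cap W$ there is $c$ with $(\theta,c)\in\Gamma$.

$(2)$ If $(\theta,c)\in\Gamma$, then $c$ is semi-hyperbolic, $\gamma_c(\theta)=c$, $0\notin\gamma_c(\Theta)$, and the relations $\sim_c$ and $\sim_{c_0}$ coincide on $\Theta$.
\end{lema}

\begin{proof}
The set $\Lambda=\gamma(\Theta)$ is compact, forward invariant, and does not contain the critical point. Since $f$ has no parabolic cycle and no recurrent critical point, $\Lambda$ is a hyperbolic set \cite{Man}. Hence over a neighborhood of $c_0$ there is a holomorphic motion $\iota_c:\Lambda\to J_c\setminus\{0\}$ with $f_c\iota_c=\iota_cf$ \cite[\S1]{Shi2}.

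For $c\in\MM_d$ near $c_0$ and all $t\in\Theta$, the ray of $f_c$ of angle $t$ lands at $\iota_c(\gamma(t))$. This is standard (compare \cite{CK}), and we recall the argument. By hyperbolicity there are $n$ and $r$ such that, for $c$ near $c_0$ and $x\in\Lambda$, the map $f_c^n$ expands distances in $\D(x,r)$ by a factor at least $2$, the image of this disk contains $\D(f^n(x),r)$, and $\iota_c(x)\in\D(x,r)$. Choose $s>0$ such that $\Phi_{c_0}(t-iy)\in\D(\gamma(t),r/2)$ for all $t$ and all $0<y\leq d^ns$. For $c$ near $c_0$ we then have $\Phi_c(t-iy)\in\D(\gamma(t),r)$ whenever $s\leq y\leq d^ns$. Now pull back by $f_c^n$. By induction on $k$, for $t\in\Theta$ the part of the ray with $s\leq d^{kn}y\leq d^ns$ lies in $\D(\gamma(t),r)$ and within distance $2^{1-k}r$ of $\iota_c(\gamma(t))$. So the ray lands as claimed.

Put $F_t(c)=\iota_c(\gamma(t))-c$. The function $F_{\theta_0}$ vanishes at $c_0$. It does not vanish identically, since the critical point is not preperiodic on an open set of parameters. Choose a small closed disk $D\subset U$ centered at $c_0$ such that $F_{\theta_0}\neq0$ on $\partial D$, and let
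\[
\Gamma:=\{(\theta,c)\in\Theta\times D:F_\theta(c)=0\}.
\]
By Rouch\'e's theorem, (1) holds if $W$ is short enough. If $(\theta,c)\in\Gamma$, then the orbit of $c$ lies in the compact subset $\iota_c(\Lambda)$ of $J_c\setminus\{0\}$. So $c$ is semi-hyperbolic, and $\gamma_c=\iota_c\gamma$ on $\Theta$. Since $\iota_c$ is injective, this gives (2).
\end{proof}

Take a large $m$ with $\theta_m=\theta_l$. Let $g_*$ be $g'$ followed by the affine right inverse of $\sigma^m$ on $(\theta_l-\varepsilon,\theta_l+\varepsilon)$ which sends $\theta_l$ to $\theta_0$. The intermediate images of this arc lie in $N$, so $g_*$ is an inverse branch on $Y$. We choose $m$ so large that $g_*Y\subset W$.

Let $\GG$ be the set of all branches $g_*w$, where $w$ is a possibly empty word in $g_0,g_1,v$. By construction, every $G\in\GG$ satisfies
\begin{equation}\label{eq-safe}
GY\subset W\qquad\text{and}\qquad\sigma^j(GY)\subset Z\subset\T\setminus W\quad\text{for }1\leq j\leq|G|.
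\end{equation}
The endpoints of $Y$ are periodic, with orbits in $Z$. Therefore the endpoints of all the sets $wY$ and $GY$ belong to $\Theta$, and their images under $\sigma^n$, $n\geq1$, never lie in $W$.

\begin{lema}\label{lem-safe}
Let $(\theta,c)\in\Gamma$ with $\theta\in W$, and let $G\in\GG$. For $s,t\in Y$ we have $s\sim_ct$ if and only if $Gs\sim_cGt$. In particular, $Ga_i\sim_cGb_i$ for $i=0,1$.
\end{lema}

\begin{proof}
By \eqref{eq-safe}, each of the $|G|$ factors of $G$ is applied to a subset of the arc $\T\setminus W$. It maps this arc onto a connected set which misses $\sigma^{-1}(\theta)$, hence into one $\theta$-arc. So the first claim follows from Lemma \ref{lem-itin}(2). The second follows since $a_i\sim_cb_i$ by Lemma \ref{lem-real}(2).
\end{proof}

We can now define the family. The \emph{address} of a sequence $\n$ is the infinite word
\begin{equation}\label{eq-address}
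w_1w_2w_3\cdots:=u^{n_1}v\,u^{n_2}v\,u^{n_3}v\cdots,\qquad w_i\in\{u,v\}.
\end{equation}
The sets $g_*w_1\cdots w_iY$ are nested. If $w_i=v$, this set lies in the single short arc $g_*w_1\cdots w_{i-1}A$. So the sets shrink to one angle $\theta(\n)\in W$, which depends continuously on $\n$. By \eqref{eq-safe} we have $\sigma^n\theta(\n)\in Z$ for all $n\geq1$, and hence $\theta(\n)\in\Theta$. We let $c(\n)$ be a parameter with $(\theta(\n),c(\n))\in\Gamma$. It is unique, as we shall see in Theorem \ref{thm-qc}.

\section{Quasiconformal equivalence of the dendrites}\label{sec-qc}

We first construct a piecewise linear map of the circle which turns the letter $u$ into $uu$. It is a copy of an element of Thompson's group $F$.

Let $M$ be the closure of $Y\setminus(g_0Y\cup g_1Y)$. It consists of one arc in $A$ and one arc in $B$. For a binary word $x=x_1\cdots x_k$ put $g_x=g_{x_1}\cdots g_{x_k}$, $Y_x=g_xY$ and $M_x=g_xM$. By Lemma \ref{lem-horseshoe}(2), each $Y_x$ is divided into $Y_{x0}$, $M_x$, $Y_{x1}$. They appear in this order along $A$ and in the opposite order along $B$. Hence each row of Table \ref{tab-phi} lists, in order, the thirteen pieces of a subdivision of $Y$.

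\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{3pt}
\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
Piece & $Y_{000}$ & $M_{00}$ & $Y_{0010}$ & $M_{001}$ & $Y_{0011}$ & $M_{0}$ & $Y_{01}$ & $M$ & $Y_{100}$ & $M_{10}$ & $Y_{101}$ & $M_{1}$ & $Y_{11}$\\ \hline
Image & $Y_{000}$ & $M_{00}$ & $Y_{001}$ & $M_{0}$ & $Y_{0100}$ & $M_{010}$ & $Y_{0101}$ & $M_{01}$ & $Y_{011}$ & $M$ & $Y_{10}$ & $M_{1}$ & $Y_{11}$\\ \hline
\end{tabular}
\vskip0.2cm
\caption{The definition of the map $\phi$.}
\label{tab-phi}
\end{table}

Define $\phi:Y\to Y$ by $\phi=g_{x'}g_x^{-1}$ on the piece with index $x$, where $x'$ is the index below it. Then $\phi$ is an increasing homeomorphism of $A$ and of $B$, and it is the identity on the first and last pieces. The middle column says that
\begin{equation}\label{eq-phi}
\phi\,u=uu\quad\text{on }Y.
\end{equation}
For $G\in\GG$ let $\phi_G$ be the homeomorphism of $\T$ which equals $G\phi G^{-1}$ on $GY$ and the identity elsewhere.

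\begin{lema}\label{lem-symm}
Let $(\theta,c)\in\Gamma$ with $\theta\in W$, and let $G\in\GG$. Then $\phi_G$ and $\phi_G^{-1}$ preserve $\sim_c$.
\end{lema}

\begin{proof}
Divide $\T$ into fifteen closed pieces: the images under $G$ of the thirteen pieces of $Y$, and the two arcs of $\T\setminus\Int GY$. They are arranged in a row, and consecutive pieces are separated by a chord joining their two common angles. By Lemma \ref{lem-safe} these two angles are equivalent. By the same lemma, $\phi_G$ preserves $\sim_c$ within each piece.

If $s\sim_ct$ lie in different pieces, then by (R1) they are equivalent to the endpoints of all the chords between these pieces. So $s$ and $t$ are joined by a chain of equivalences, each inside one piece, and $\phi_Gs\sim_c\phi_Gt$. The same argument applies to $\phi_G^{-1}$.
\end{proof}

Let $\chi$ be a homeomorphism of $\T$ which is the identity outside $W$. Let $\tilde\chi$ be its lift to $\R$ which is the identity outside the lifts of $W$, and put $\tilde\tau(x)=\tilde\chi(dx)$. Since $\tilde\chi-\id$ is bounded, the limit
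\begin{equation}\label{eq-H}
H_\chi:=\lim_{n\to\infty}d^{-n}\tilde\tau^{\,n}
\end{equation}
exists uniformly on $\R$. It is continuous and non-decreasing, it commutes with $x\mapsto x+1$, and $H_\chi\tilde\tau=dH_\chi$. We use the same symbol for the induced map of $\T$, so that $H_\chi\chi\sigma=\sigma H_\chi$.

\begin{lema}\label{lem-commute}
The map $H_\chi$ fixes every $t$ such that $\sigma^nt\notin W$ for all $n\geq1$. It commutes with $\phi_G$ for every $G\in\GG$.
\end{lema}

\begin{proof}
The displacement $\omega(x)=H_\chi(x)-x$ is a bounded real function on $\T$. If $\sigma t\notin W$, then $\omega(\sigma t)=d\,\omega(t)$. Hence $\omega(t)=0$ for $t$ as in the first claim. In particular, $H_\chi$ maps each arc of $Y$, of $M$ and of $\T\setminus\Int GY$ into itself.

By \eqref{eq-safe} we also have $\omega(G't)=d^{-|G'|}\omega(t)$ for all $G'\in\GG$ and $t\in Y$. Since $G'$ is affine with slope $d^{-|G'|}$ on each arc of $Y$, this means that $H_\chi G'=G'H_\chi$ on $Y$. On each piece $Gg_xY$ or $Gg_xM$ the map $\phi_G$ equals $(Gg_{x'})(Gg_x)^{-1}$, and outside these pieces it is the identity. So $\phi_G$ commutes with $H_\chi$.
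\end{proof}

Now let $\n$ and $\n'$ be two sequences with $n_k\leq n_k'$ for all $k$. Put $\theta=\theta(\n)$ and $\theta'=\theta(\n')$, and let $c,c'$ be any parameters with $(\theta,c),(\theta',c')\in\Gamma$. Let $w_1w_2\cdots$ be the address of $\n$. Choose integers $m_i\geq0$, with $m_i=0$ whenever $w_i=v$, such that replacing each $w_i$ by $w_i':=u^{m_i}w_i$ gives the address of $\n'$. If $n_k'\leq2n_k$ for all $k$, we take all $m_i\leq1$. By \eqref{eq-phi}, $\phi^{m_i}w_i=w_i'$ on $Y$. Put
\[
G_i=g_*w_1\cdots w_i,\qquad G_i'=g_*w_1'\cdots w_i',\qquad \psi_0=\id,\qquad\psi_i=(\phi_{G'_{i-1}})^{m_i}\psi_{i-1}.
\]
Induction on $i$ shows that $\psi_i=G_i'G_i^{-1}$ on $G_iY$, and that
\begin{equation}\label{eq-psi}
\psi_i=G'_{i-1}\phi^{m_i}G_{i-1}^{-1}\ \text{ on }G_{i-1}Y,\qquad\psi_i=\psi_{i-1}\ \text{ outside }G_{i-1}Y .
\end{equation}
The sets $G_iY$ and $G_i'Y$ shrink to $\theta$ and $\theta'$. So $\psi_i$ converges uniformly to a homeomorphism $\psi$ of $\T$, and $\psi_i^{-1}$ converges uniformly to $\psi^{-1}$. The map $\psi$ is the identity outside $W$ and sends $\theta$ to $\theta'$. By Lemma \ref{lem-symm}, both $\psi$ and $\psi^{-1}$ preserve the closed relations $\sim_c$ and $\sim_{c'}$. Put $\tau=\psi\sigma$ and $H=H_\psi$.

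\begin{lema}\label{lem-transfer}
The map $H$ is a homeomorphism of $\T$, and $s\sim_ct$ if and only if $Hs\sim_{c'}Ht$.
\end{lema}

\begin{proof}
Let $H'=H_{\psi^{-1}}$. By Lemma \ref{lem-commute}, $H$ and $H'$ commute with every $\psi_i$, hence with $\psi$. So $H\psi\sigma=\sigma H$ gives $H\sigma=\psi^{-1}\sigma H$, and
\[
H'H\sigma=H'\psi^{-1}\sigma H=\sigma H'H .
\]
The same identities hold for the lifts. A map of $\R$ with bounded displacement which commutes with $x\mapsto dx$ is the identity. Thus $H'H=\id$, and in the same way $HH'=\id$.

By Lemma \ref{lem-commute}, $H\theta'=\theta'$. Therefore $H$ maps $\sigma^{-1}(\theta)=\tau^{-1}(\theta')$ onto $\sigma^{-1}(\theta')$, and so it maps $\theta$-arcs onto $\theta'$-arcs. Let $s\sim_ct$. Then $\tau^ns\sim_c\tau^nt$ for all $n$. If $\gamma_c(\tau^ns)\neq0$, these two angles lie in one $\theta$-arc by Lemma \ref{lem-itin}(1). In that case their images $\sigma^nHs$ and $\sigma^nHt$ under $H$ lie in one $\theta'$-arc. There are two cases.

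If $\gamma_c(\tau^ns)\neq0$ for all $n\geq0$, then $Hs\sim_{c'}Ht$ by Lemma \ref{lem-itin}(4).

Otherwise let $n$ be the first time with $\gamma_c(\tau^ns)=0$. Then $\sigma\tau^ns\sim_c\theta$, and so $\tau^{n+1}s\sim_c\theta'$. The angles $\tau^j\theta'=\sigma^j\theta'$ belong to $\Theta$, and $0\notin\gamma_c(\Theta)$. So the first case applies to the pair $\theta'$, $\tau^{n+1}s$, and gives $\sigma^{n+1}Hs\sim_{c'}\theta'$. This means that $\gamma_{c'}(\sigma^nHs)=0$. Likewise $\gamma_{c'}(\sigma^nHt)=0$. Applying Lemma \ref{lem-itin}(2) $n$ times, we get $Hs\sim_{c'}Ht$.

The converse is the same argument with $\psi^{-1}$ and $H'$ in place of $\psi$ and $H$, and with $(\theta,c)$ and $(\theta',c')$ exchanged.
\end{proof}

\begin{lema}\label{lem-qc}
If all $m_i\leq1$, then $H$ extends to a homeomorphism of $\overline\HR/\Z$ which is quasiconformal in $\HR/\Z$.
\end{lema}

\begin{proof}
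For an arc $I\subset\T$ let $\Delta(I)\subset\HR/\Z$ be the open right isosceles triangle with hypotenuse $I$. For a union of two disjoint arcs we take the union of the two triangles. Nested arcs have nested triangles, and arcs with disjoint interiors have disjoint triangles. An increasing affine map between arcs extends to a similarity between their triangles. In particular, each inverse branch $G$ extends to a conformal map from $\Delta(Y)$ onto $\Delta(GY)$.

Extend $\phi$ by similarities to the closed triangles over the pieces in the first row of Table \ref{tab-phi}. What remains of $\Delta(Y)$ is a union $\Pi$ of two open simple polygons. Define $\Pi'$ in the same way from the second row. Since $\phi$ is the identity on the first and last pieces, these similarities and the identity on the legs of $\Delta(Y)$ fit together to a piecewise linear homeomorphism $\partial\Pi\to\partial\Pi'$. Extend it to a piecewise linear homeomorphism $\overline\Pi\to\overline{\Pi'}$. The resulting map $\phi$ of $\Delta(Y)$ is $K$-quasiconformal for some $K$, and \eqref{eq-phi} holds on $\Delta(Y)$.

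This extends the maps $\phi_G$ and $\psi_i$ to $\overline\HR/\Z$, and \eqref{eq-psi} holds with $\Delta(G_{i-1}Y)$ in place of $G_{i-1}Y$. Since $m_i\leq1$, every $\psi_i$ is $K$-quasiconformal. So is the limit $\psi$, which is the identity outside $\Delta(W)$ in $\HR/\Z$. Moreover, for almost every $z$, either $\psi$ is conformal at $z$ or $\psi(z)\in G(\Pi')$ for some $G\in\GG$.

We claim that
\begin{equation}\label{eq-once}
\sigma^n(G(\Pi'))\cap\Delta(W)=\emptyset\qquad\text{for all }G\in\GG\text{ and }n\geq1 .
\end{equation}
For $n\leq|G|$ this follows from \eqref{eq-safe}. If it fails for some $n>|G|$, then $\Pi'$ meets $\Delta(I)$ for a component $I$ of $\sigma^{-(n-|G|)}(W)$. The forward orbits of the endpoints of the pieces in Table \ref{tab-phi} avoid $W$. So $I$ contains none of these endpoints, and either it lies in one piece of the second row or it is disjoint from $Y$. In both cases $\Delta(I)\cap\Pi'=\emptyset$. This proves the claim.

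By \eqref{eq-once}, $\tau^n=\sigma^n$ on $G(\Pi')$ for all $n$. Hence almost every orbit of $\tau=\psi\sigma$ contains at most one point at which $\tau$ is not conformal. It follows that all the maps $d^{-n}\tilde\tau^{\,n}$ are $K$-quasiconformal homeomorphisms of $\HR$, where $\tilde\tau(z)=\tilde\psi(dz)$. As in \eqref{eq-H} they converge uniformly on $\overline\HR$. After reflection in $\R$, the limit is a non-constant limit of $K$-quasiconformal homeomorphisms of $\C$, hence is itself one. It preserves $\HR$, commutes with $z\mapsto z+1$, and extends $H$.
\end{proof}

\begin{thm}\label{thm-qc}
The parameter $c(\n)$ is unique and depends continuously on $\n$. Any two of the sets $J(\n)$ are related by a homeomorphism of $\EC$. If $\sup_k|\log(n_k/n'_k)|<\infty$, then $J(\n)$ and $J(\n')$ are quasiconformally equivalent.
\end{thm}

\begin{proof}
Suppose first that $n_k\leq n_k'$ for all $k$, and keep the notation above. Extend $H$ to a homeomorphism of $\overline\HR/\Z$. We use Lemma \ref{lem-qc} if $n_k'\leq2n_k$ for all $k$, and the map $x+iy\mapsto H(x)+iy$ otherwise. The map $\Phi_c:\overline\HR/\Z\to\C$ is a quotient map whose only identifications are given by $\sim_c$. So by Lemma \ref{lem-transfer} there is a homeomorphism $h$ of $\EC$ with
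\[
h\circ\Phi_c=\Phi_{c'}\circ H,\qquad h(J_c)=J_{c'} .
\]
If $n'_k\leq2n_k$ for all $k$, then $h$ is quasiconformal off $J_c$, and hence on $\EC$ by Theorem \ref{thm-known}(4).

If $\n=\n'$, then $H=\id$. So $h$ is conformal, it is tangent to the identity at infinity, and it conjugates $f_c$ to $f_{c'}$. It is therefore a translation fixing $0$, and $c=c'$. This proves uniqueness. Continuity follows because $\theta(\n)$ is continuous and $\Gamma$ is compact.

For general $\n$ and $\n'$ put $n_k''=\min\{n_k,n_k'\}$. Then $J(\n'')$ is related to both $J(\n)$ and $J(\n')$ by homeomorphisms of $\EC$. If the ratios $n_k/n_k''$ are bounded, the sequences $(\min\{n_k,2^jn_k''\})_k$, $j=0,1,\dots$, lead from $\n''$ to $\n$ in finitely many steps. No step more than doubles a term, so $J(\n'')$ and $J(\n)$ are quasiconformally equivalent. The same applies to $\n'$. This proves the theorem, and with it parts (1) and (2) of Theorem \ref{thm-family}.
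\end{proof}

\section{Separation of the branch points}\label{sec-branch}

The \emph{height} $\hgt(x)$ of a point of a dendrite is the diameter of the third largest branch at $x$. It is $0$ if there are fewer than three branches. For each $\delta>0$ only finitely many points have height at least $\delta$ \cite[\S3]{BT}. In this section we recover the numbers $n_k$, up to bounded factors, from the distances between points of large height.

Fix a sequence $\n$ with $s_k:=1+\sum_{j<k}n_j=o(n_k)$. We now write $c=c(\n)$, $f=f_c$, $J=J_c$ and $\gamma=\gamma_c$. The letter $C$ denotes large constants which may depend on $\n$ but not on $k$. Let $L\geq2$ be a Lipschitz constant of $f$ on a disk containing the $1$-neighborhood of $J$. Put
\[
E_k:=g_*u^{n_1}v\cdots u^{n_{k-1}}v\in\GG .
\]
Then $|E_k|\leq Cs_k$, $|E_{k+1}|\leq Cn_k$ and $\theta(\n)\in E_ku^{n_k}Y\subset E_kuY$.

\begin{lema}\label{lem-collar}
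There is $\beta>0$ such that, for every $G\in\GG$, the distance between $\gamma(GuY)$ and $\gamma(\T\setminus\Int GY)$ is at least $\beta L^{-|G|}$.
\end{lema}

\begin{proof}
The endpoints of $Y$ and $uY$ lie in $\Theta$, where $\sim_c$ coincides with $\sim_{c_0}$. Suppose that an angle in $uY$ is $\sim_c$-equivalent to an endpoint of $Y$. The chord joining them meets the chord from $ua_i$ to $ub_i$ for some $i$. By (R1) this contradicts Lemma \ref{lem-horseshoe}(3). So $\gamma(uY)$ and $\gamma(\partial Y)$ are at a positive distance $\beta_0$. Applying $f^{|G|}$, we see that $\gamma(GuY)$ and $\gamma(\partial GY)$ are at distance at least $\beta_0L^{-|G|}$.

By Lemma \ref{lem-safe} and (R1), the closed sets $\gamma(GY)$ and $\gamma(\T\setminus\Int GY)$ meet only in $\gamma(\partial GY)$. They cover $J$. Hence every arc from $\gamma(GuY)$ to $\gamma(\T\setminus\Int GY)$ passes through $\gamma(\partial GY)$ and has diameter at least $\beta_0L^{-|G|}$. Now apply Theorem \ref{thm-known}(2).
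\end{proof}

\begin{lema}\label{lem-limb}
There is $C$ such that, if $y\in J$ has two branches of diameter greater than $Ce^{-n_k/C}$, then $|y-c|\geq e^{-Cn_k}$. In particular, $c$ is not a cut point of $J$.
\end{lema}

\begin{proof}
The arc $I:=E_ku^{n_k}A$ contains $E_{k+1}Y$ and has length at most $d^{-n_k}$. Since $\gamma$ is H\"older continuous, $\diam\gamma(I)\leq Ce^{-n_k/C}$. If $y$ were not in the continuum $\gamma(\T\setminus\Int I)$, then this continuum would lie in one branch at $y$, and all other branches would lie in $\gamma(I)$. Hence $y\in\gamma(\T\setminus\Int I)\subset\gamma(\T\setminus\Int E_{k+1}Y)$. As $c\in\gamma(E_{k+1}uY)$, Lemma \ref{lem-collar} gives $|y-c|\geq\beta L^{-|E_{k+1}|}\geq e^{-Cn_k}$. For the last claim take $y=c$ and $k$ large.
\end{proof}

The $k$-th visit of the critical orbit produces two branch points which are very close to each other compared with their heights.

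\begin{lema}\label{lem-twins}
For every $k$ there are distinct points $p,q\in J$ with
\[
\hgt(p),\ \hgt(q)\geq e^{-Cs_k}\qquad\text{and}\qquad|p-q|\leq Ce^{-n_k/C}.
\]
\end{lema}

\begin{proof}
Put $G=E_ku^{n_k}$ and $x_i=\gamma(E_ka_i)$ for $i=0,1$. By Lemma \ref{lem-safe}, $Q:=\gamma(GY)$ is a continuum. It contains $c$ and has diameter at most $Ce^{-n_k/C}$. By Lemma \ref{lem-collar}, its distance from $x_0$ and $x_1$ is at least $\beta L^{-|E_k|}$.

The equivalent angles $Ga_0\in E_kA$ and $Gb_0\in E_kB$ separate $E_ka_0$ from $E_ka_1$. By (R2), the point $\gamma(Ga_0)\in Q$ lies on $[x_0,x_1]$. Let $b$ be the first point of $[x_0,x_1]$ on the arc from $c$ to $\gamma(Ga_0)$. Then $b\in Q$, so $b$ is an interior point of $[x_0,x_1]$. Since $c$ is not a cut point, $b\neq c$. Thus $[x_0,x_1]\cup[b,c]$ is a tripod with center $b$ and ends $x_0,x_1,c$.

By Lemma \ref{lem-itin}, the preimage of this tripod under $f$ consists of $d$ homeomorphic copies of it, which meet only at their common end $0$. Let $p$ and $q$ be the centers of two of these copies. Then $|p-q|\leq2|b-c|^{1/d}\leq Ce^{-n_k/C}$. Three different branches at $p$ contain a preimage of $x_0$ or $x_1$: two contain the ends of its own copy other than $0$, and the third contains the other copies. Every such preimage is at distance at least $\beta L^{-|E_k|-1}$ from $p$. Hence $\hgt(p)\geq e^{-Cs_k}$, and the same holds for $q$.
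\end{proof}

We now show that points of comparable height can never be much closer than this.

\begin{lema}\label{lem-sep}
Let $0<\epsilon_k<1$ satisfy $\log(1/\epsilon_k)=o(n_k)$. Then there is $C$ such that, for all large $k$, any two distinct points $p,q\in J$ of height at least $\epsilon_k$ satisfy $|p-q|\geq e^{-Cn_k}$.
\end{lema}

\begin{proof}
Let $\lambda>0$ be the distance from $0$ to the orbit of $c$. In Theorem \ref{thm-known}(3) we may take $\delta_0\leq1$ so small that, for all $x\in J$ and $n\geq0$, every component $X$ of $f^{-n}(\D(x,\delta_0))$ has diameter less than $\lambda$. Then $0\in f^j(X)$ for at most one $j\leq n$.

Put $\delta=\delta_0/L$, and let $U_m$ be the component of $f^{-m}(\D(f^m(p),\delta))$ which contains $p$. The sets $f^j(U_m)$, $j\leq m$, are simply connected, and
\begin{equation}\label{eq-inner}
f^j(U_m)\supset\D(f^j(p),\delta L^{-m}).
\end{equation}
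If $f^m$ is not univalent on $U_m$, there is a unique $j=j(m)<m$ with $0\in f^j(U_m)$, and $f^j$ is univalent on $U_m$. The sets $U_m$ and $U_{m+1}$ lie in one component of $f^{-m-1}(\D(f^{m+1}(p),\delta_0))$. Hence $j(m)=j(m+1)$ whenever both are defined.

By Theorem \ref{thm-known}(3) there is $m_0=o(n_k)$, independent of $p$, such that $\diam U_m<\epsilon_k$ for all $m\geq m_0$. For these $m$, each point of $U_m\cap J$ of height at least $\epsilon_k$ is the starting point of three half-open arcs in $U_m\cap J$ which are otherwise disjoint and tend to $\partial U_m$. We call them its \emph{arms}. We may assume that $|p-q|<e^{-n_k}$. Then $L^{m_0}|p-q|$ is as small as we like when $k$ is large.

\smallskip
\textit{Step 1. We may assume that $f^j(p)\neq0$ for all $j<m_0$.} Since we may exchange $p$ and $q$, it suffices to exclude that $f^j(p)=f^{j'}(q)=0$ with $j\leq j'<m_0$. In that situation $|f^{j'-j}(0)|\leq L^{m_0}|p-q|<\lambda$, so $j=j'$. By \eqref{eq-inner} we have $q\in U_{m_0}$, and $f^j$ is univalent on $U_{m_0}$. This gives $p=q$, a contradiction.

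\smallskip
\textit{Step 2. There is $m$ with $m_0\leq m\leq Cn_k$ such that $f^m$ is univalent on $U_m$.} Suppose that univalence fails for all $m$ with $m_0\leq m\leq m_1$. Then $j:=j(m_1)=j(m_0)<m_0$. Put $y=f^{j+1}(p)$. Both $y$ and $c$ lie in $f^{j+1}(U_{m_1})$, so
\begin{equation}\label{eq-close}
|y-c|\leq C\rho^{m_1-m_0}.
\end{equation}
On the other hand, $f^j$ maps the three arms of $p$ in $U_{m_0}$ to three arcs which are disjoint apart from their starting point $f^j(p)\neq0$. Two of them avoid $0$, and by Lemma \ref{lem-itin} the map $f$ is injective on their union. Their images start at $y$ and tend to the boundary of $f^{j+1}(U_{m_0})$. By \eqref{eq-inner}, $y$ has two branches of diameter at least $\delta L^{-m_0}=e^{-o(n_k)}$. For large $k$, Lemma \ref{lem-limb} gives $|y-c|\geq e^{-Cn_k}$. Together with \eqref{eq-close} this shows that $m_1\leq Cn_k$, which proves the claim.

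\smallskip
\textit{Step 3. Conclusion.} Take $m$ as in Step 2. If $|p-q|\geq\delta L^{-m}/2$, we are done. Otherwise $q\in U_m$ and $|f^m(p)-f^m(q)|<\delta/2$. The conformal map $f^m:U_m\to\D(f^m(p),\delta)$ sends the arms of $p$ and of $q$ to arcs tending to the boundary of this disk. So $f^m(p)$ and $f^m(q)$ are distinct points of height at least $\delta/2$. There are only finitely many such points in $J$, so their distance is at least a constant $\beta_1>0$. Hence $|p-q|\geq\beta_1L^{-m}\geq e^{-Cn_k}$.
\end{proof}

\begin{thm}\label{thm-holder}
Suppose that $\sum_{j<k}(n_j+n_j')=o(\min\{n_k,n_k'\})$, and let $h:J(\n)\to J(\n')$ be a bi-H\"older homeomorphism. Then $\sup_k|\log(n_k/n_k')|<\infty$.
\end{thm}

\begin{proof}
Let $p,q\in J(\n)$ be the points given by Lemma \ref{lem-twins}. The map $h$ sends branches to branches, and $h^{-1}$ is H\"older continuous. So $h(p)$ and $h(q)$ have height at least $e^{-Cs_k}$, where $s_k=o(n_k')$. We apply Lemma \ref{lem-sep} to $J(\n')$ and use the H\"older continuity of $h$. For large $k$ this gives
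\[
e^{-Cn_k'}\leq|h(p)-h(q)|\leq Ce^{-n_k/C}.
\]
Hence $n_k/n_k'$ is bounded. Applying this to $h^{-1}$, we find that $n_k'/n_k$ is bounded too. This proves the theorem and completes the proof of Theorem \ref{thm-family}.
\end{proof}

\section{Complexity of the quasisymmetric classification}\label{sec-borel}

It remains to bound the complexity from above. Let $\mathfrak M$ be the set of isometry classes of compact metric spaces with more than one point. With the Gromov--Hausdorff topology it is a Polish space. Put $\eta_m(t)=m\max\{t^m,t^{1/m}\}$. A homeomorphism is \emph{power quasisymmetric} if \eqref{eq-qs} holds with $\eta=\eta_m$ for some integer $m\geq1$. Inverses and compositions of such maps are again power quasisymmetric, and between bounded spaces such maps are bi-H\"older. Every quasisymmetric map of a uniformly perfect space is power quasisymmetric \cite[Theorem 11.3]{Hei}.

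The following lemma adapts Rosendal's treatment of Lipschitz equivalence \cite{Ros}.

\begin{lema}\label{lem-upper}
Power quasisymmetric equivalence on $\mathfrak M$ is Borel reducible to $E_{K_\sigma}$. So is quasiconformal equivalence on the space of non-empty compact subsets of $\EC$.
\end{lema}

\begin{proof}
The group of quasiconformal homeomorphisms of $\EC$ is $\sigma$-compact in the uniform topology. It acts continuously on the compact space of non-empty compact subsets of $\EC$. So the second relation is $K_\sigma$, and Rosendal's theorem applies.

For the first relation, rescale each $X\in\mathfrak M$ to have diameter $1$. To a tuple $(x_1,\dots,x_n)\in X^n$ we attach the point $\xi\in[0,1]^{n^2+1}$ with coordinates
\[
\xi_{ij}=|x_i-x_j|,\qquad\xi_0=\max_{x\in X}\min_i|x-x_i|.
\]
Let $D_n(X)$ be the compact set of all these points. The map $X\mapsto D(X):=(D_n(X))_{n\geq1}$ is continuous. It takes values in the compact metrizable space $\mathcal X$ of all sequences of non-empty compact sets $D_n\subset[0,1]^{n^2+1}$.

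Call $\xi,\xi'\in[0,1]^{n^2+1}$ \emph{$m$-close} if
\[
\xi'_0\leq\eta_m(\xi_0),\qquad\xi'_{ij}\leq\eta_m(\xi_{ij}),\qquad\xi'_{ij}\leq\eta_m(\xi_{ij}/\xi_{il})\,\xi'_{il}\ \text{ whenever }\xi_{il}>0,
\]
and the same inequalities hold with $\xi$ and $\xi'$ exchanged. This is a closed condition. Call $D,D'\in\mathcal X$ $m$-close if, for every $n$, each point of $D_n$ is $m$-close to a point of $D_n'$ and conversely. This is again a closed condition. For every $m$ there is $m'$ with $\eta_m\circ\eta_m\leq\eta_{m'}$. Hence being $m$-close for some $m$ is a $K_\sigma$ equivalence relation on $\mathcal X$.

If $X$ and $X'$ are power quasisymmetrically equivalent, then $D(X)$ and $D(X')$ are $m$-close for some $m$. Conversely, suppose that they are $m$-close. Take a dense sequence $(x_i)$ of distinct points in $X$, and let $r_n\to0$ be the coordinate $\xi_0$ of $(x_1,\dots,x_n)$. For each $n$ choose a tuple $(y_1^n,\dots,y_n^n)$ in $X'$ whose point is $m$-close to that of $(x_1,\dots,x_n)$. Along a subsequence, $y_i^n\to y_i$ for all $i$. The map $x_i\mapsto y_i$ is bi-H\"older and satisfies \eqref{eq-qs} with $\eta=\eta_m$. So it extends to a power quasisymmetric embedding of $X$ in $X'$.

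For $k\leq n$, every point of $X'$ is within $\eta_m(r_n)+\eta_m(r_k)$ of $\{y_1^n,\dots,y_k^n\}$. Letting $n\to\infty$ and then $k\to\infty$, we see that $(y_i)$ is dense in $X'$. So the embedding is onto. Thus $D$ reduces the first relation to a $K_\sigma$ equivalence relation, and Rosendal's theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The Julia set depends lower semicontinuously on the rational map, since repelling periodic points persist. So it is a Borel function of the map, with values in the compact subsets of $\EC$ and hence in $\mathfrak M$. Julia sets are uniformly perfect \cite{MR}. By Lemma \ref{lem-upper}, both relations on $\Rat_d$ are Borel reducible to $E_{K_\sigma}$, and so are both relations on $U$.

Conversely, for $a\in\prod_{k\geq1}\{0,\dots,k\}$ define $\n(a)$ by
\[
n_k(a):=2^{k^2+a_k}.
\]
Then $n_k(a)\geq2^{k^2}$ and $\sum_{j<k}n_j(a)\leq2^{k^2-k+1}$. So any two of these sequences satisfy the growth assumption of Theorem \ref{thm-family}(3). By Theorem \ref{thm-family}, each of the following statements implies the next, and the last implies the first:
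\begin{itemize}
\item[(i)] $\sup_k|a_k-b_k|<\infty$;
\item[(ii)] $J(\n(a))$ and $J(\n(b))$ are quasiconformally equivalent;
\item[(iii)] $J(\n(a))$ and $J(\n(b))$ are quasisymmetrically equivalent;
\item[(iv)] there is a bi-H\"older homeomorphism from $J(\n(a))$ onto $J(\n(b))$.
\end{itemize}
Hence the continuous map $a\mapsto c(\n(a))$ reduces $E_{K_\sigma}$ to both relations on $U$, and therefore also to both relations on $\Rat_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
For (1), compose the reduction of Lemma \ref{lem-upper} with the map $a\mapsto c(\n(a))$ for $d=2$.

For (2), let $E_1$ be the relation of eventual equality on sequences of points of the Cantor set. It is $K_\sigma$, so it is Borel reducible to each relation in Theorem \ref{thm-main}. Kechris and Louveau \cite{KL} proved that $E_1$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. This gives the first assertion. Equality of real sequences and isomorphism of countable structures are such orbit relations, and homeomorphism of compact metric spaces is Borel reducible to one \cite{Zie}.
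\end{proof}

\end{document}
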